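# TWO-LOOP UNIVERSALITY-BREAKING EFFECTS IN LEPTONIC $Z$ DECAYS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We calculate the non-decoupling contribution of heavy neutrinos to leptonic $Z$ decays at two loops, in the limit of vanishing gauge couplings. The result covers lepton-number-conserving seesaw models with any number of singlets, any spectrum and any flavor structure. For one heavy Dirac neutrino of mass $m_N$ and mixing $s$, the known quadratic term acquires the factor $1+\kappa[(\pi^2-3)/12+(19-\pi^2)s^2/4]$, where $\kappa=G_Fm_N^2s^2/(4\sqrt2\pi^2)$. We also give the top-quark and Higgs corrections in closed form. At maximal mixing our formula reproduces the two-loop $Zb\bar b$ vertex of the Standard Model. For $s^2=10^{-3}$ the new terms raise the non-decoupling effect by about 23% near the perturbative limit.

PACS numbers: 12.15.Lk, 13.38.Dg, 14.60.St

---

Singlet neutrinos with masses of several TeV are hard to produce, but they need not decouple from low-energy observables. At fixed light–heavy mixing their Yukawa couplings grow with their masses, and so do the graphs containing Goldstone bosons. Bernabéu, Körner, Pilaftsis and Schilcher [1] showed that this makes the leptonic $Z$ widths non-universal by an amount quadratic in the heavy mass $m_N$. Related one-loop effects were studied in [2]. The most complete results known to us are the full one-loop widths of Abada et al. [3] and the one-loop matching of the seesaw model onto the Standard Model (SM) effective field theory [4].

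Renormalization-group methods, now available at next-to-leading-logarithmic accuracy [5], supply higher-order logarithms but not two-loop matching terms. In particular, they do not determine the term of order $G_F^2m_N^4$, which matters where the effect is largest. The analogous top-quark term in $Z\to b\bar b$ was obtained by Barbieri et al. [6], whose gaugeless method we adopt. To our knowledge it has not been calculated for heavy neutrinos.

In this note we determine the two-loop gaugeless contribution to the observable of Ref. [1],

$$
U_{br}=\frac{\Gamma(Z\to\tau^+\tau^-)-\Gamma(Z\to l^+l^-)}{\Gamma(Z\to\tau^+\tau^-)+\Gamma(Z\to l^+l^-)},\qquad l=e,\mu, \tag{1}
$$

neglecting all SM Yukawa couplings except that of the top quark. For $m_H=0$ our result is exact in the mixings and in all fermion masses. The dependence on $m_H$ is included at leading order in $1/m_N^2$.

Large neutrino Yukawa couplings are naturally compatible with small neutrino masses only if lepton number is nearly conserved [7], as in the inverse seesaw model. We take this limit, in which the heavy Majorana fields pair into $n$ Dirac fields $N$. The case $n=1$ is the degenerate pair used for the numerical estimates of [1]. The Euclidean Lagrangian is

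$$
{\cal L}={\cal L}_{kin}+\left[\bar N_LMN_R+\bar\ell^{\,a}\phi_aYN_R+y_t\,\bar q^{\,a}\phi_at_R+{\rm h.c.}\right]+\lambda(\phi^\dagger\phi-w^2)^2 . \tag{2}
$$

Here $\ell=(\nu_L,l_L)$, and $\phi=(w+\chi,\phi_2)$ is the conjugate Higgs doublet. We set $m_D=wY$, $m_H^2=4\lambda w^2$ and $G=1/(16\pi^2w^2)$.

The heavy masses $m_i^2$ are the eigenvalues of $M^\dagger M+m_D^\dagger m_D$. In its eigenbasis the charged-current mixings are $B_{li}=(m_D)_{li}/m_i$. The singlets will enter only through the flavor matrix

$$
\Omega(x)=m_D\,(x+M^\dagger M+m_D^\dagger m_D)^{-1}m_D^\dagger,\qquad 
\Omega_{ll'}(x)=\sum_i\frac{B_{li}B^*_{l'i}\,m_i^2}{x+m_i^2}. \tag{3}
$$

In the notation of [1], $\Omega_{ll}(0)=(s_L^{\nu_l})^2$.

In the gaugeless limit the $Z$ boson is an external field of vanishing momentum. Up to a flavor-universal factor, the transition amplitude is

$$
{\cal T}\propto\varepsilon_Z^\mu\,\bar u_l\gamma_\mu\left\{\left[(s_W^2-\tfrac12)\delta_{ll'}+\tfrac12\xi_{ll'}\right]P_L+s_W^2\delta_{ll'}P_R\right\}v_{l'},
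$$

where $s_W$ is the effective weak mixing angle. The widths are therefore proportional to $(1-2s_W^2-\xi_{ll})^2+4s_W^4$. For small $\xi$,

$$
U_{br}\simeq-\frac{2(1-2s_W^2)}{1+(1-4s_W^2)^2}\,(\xi_{\tau\tau}-\xi_{ll}). \tag{4}
$$

Let $X$ be the charge that equals 1 for $\nu_L$, $t_L$ and $\phi_1$, and 0 for the other interacting fields. On these fields

$$
T_3-s_W^2Q=\tfrac12X+(\tfrac12-s_W^2)Q-B_q ,
$$

where $B_q$ is baryon number. Both $Q$ and $B_q$ are unbroken, so their matrix elements at zero momentum are not renormalized. Hence $\xi$ is the induced $X$ charge of $l_L$. To find it we couple $X$ to a constant field $A_\mu$ and keep terms linear in $A$.

We write $\hat k=\gamma_\mu k_\mu$, $x=k^2$ and $\int_k=w^{-2}\int d^dk/(2\pi)^d$. Chirality-preserving propagators are denoted by $-iS$. Eliminating the other neutral fermions gives, for $N_R$ and $\nu_L$,

$$
\begin{aligned}
S_N^{-1}&=\hat k+M^\dagger M\,\hat k^{-1}+m_D^\dagger(\hat k+\hat A)^{-1}m_D,\\
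m_DS_Nm_D^\dagger&=\Omega\,\hat k+\Omega^2\hat A,\\
S_\nu&=(\hat k+\hat A)^{-1}-(\hat k+\hat A)^{-1}m_DS_Nm_D^\dagger(\hat k+\hat A)^{-1}.
\end{aligned}\tag{5}
$$

The one-loop self-energy of $l_L$ contains $N_R$ and the charged Goldstone boson $\phi_2$. At zero momentum it equals $\int_km_DS_Nm_D^\dagger/x$, so that

$$
\xi^{(1)}=G\int_0^\infty dx\,\Omega(x)^2 . \tag{6}
$$

Since $G=\alpha_W/(8\pi M_W^2)$, the case $n=1$ with $s_W^2\simeq1/4$ reproduces Eq. (13) of [1] for degenerate masses.

We now turn to two loops, first with $\lambda=0$. There is no crossed graph, because its central fermion would be a lepton of electric charge $+1$. There is no $\nu_L$–$N_R$ self-energy either, because $\langle\chi\chi\rangle=0$. Only the insertions $\Sigma_\nu$, $\Sigma_N=m_D^\dagger\sigma m_D$ and the $\phi_2$ self-energy remain.

With $z=p^2$, and with $\Omega=\Omega(z)$ under the integrals, these are

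$$
\begin{aligned}
\Sigma_\nu&=\int_p\frac{\Omega\,\hat p+\Omega^2\hat A}{(k+A-p)^2}\equiv a\big((k+A)^2\big)\,(\hat k+\hat A)+J\hat A,\\
\sigma&=\int_p\frac{\hat p^{-1}+S_\nu(p-A)}{(k-p)^2}\equiv\beta\,\hat k+\sigma_A,\\
\Pi+\Pi_A\,k\!\cdot\!A&=-2\int_p\frac{(p-k)\cdot(\tau_1p+\tau_2A)}{(k-p)^2}.
\end{aligned}\tag{7}
$$

The two terms of $\sigma$ come from the $l\phi_2$ and $\nu\chi$ loops. In the second we have shifted the loop momentum, and Eq. (5) gives

$$
S_\nu(p-A)=(1-\Omega)\frac{\hat p}{z}+\Omega'\hat A+\left[(z\Omega)'-\Omega^2\right]\frac{\hat p\hat A\hat p}{z^2}.
$$

The last line of Eq. (7) refers to a $\phi_2$ of momentum $-k$. It contains the lepton and top loops through

$$
\tau_j(z)={\rm Tr}\,\Omega(z)^j+3\left(\frac{m_t^2}{z+m_t^2}\right)^{j}. \tag{8}
$$

As the Yukawa vertex receives no one-loop correction, only the fields $\ell$, $\phi$, $N_R$ and the scalar mass term need counterterms. We fix them as follows.

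(i) Goldstone's theorem at the true minimum gives $\Pi(0)=0$.

(ii) We normalize $\phi$ by $\Pi'(0)=0$. The Ward identity then gives $w^{-2}=2\sqrt2\,G_F$, with $G_F=g^2/(4\sqrt2M_W^2)$ [6]. This is the muon-decay constant if the singlets mix only with the $\tau$.

(iii) We normalize $\ell$ by $a(0)=0$. At $A=0$ the charged lepton has the same self-energy as $\nu_L$, so its propagator has unit residue.

(iv) We normalize $N_R$ so that the part of $\beta$ independent of $\Omega$ is $G\ln(\mu^2/x)$.

These conditions make $\Omega(0)$ an observable. The only one-loop correction to the $Wl\nu$ vertex has the $W$ attached to the scalar line. At zero momentum it equals $a(0)$ and so vanishes. After the singlets are eliminated, the inverse $\nu_L$ propagator at small $k$ is

$$
\left[1+m_D(M^\dagger M)^{-1}m_D^\dagger\right]\hat k=[1-\Omega(0)]^{-1}\hat k .
$$

The light-neutrino mixing matrix $V$ therefore obeys $VV^\dagger=1-\Omega(0)$, including one-loop corrections.

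We now add $\Sigma_N$ to $S_N^{-1}$ in Eq. (5), and replace $\hat k+\hat A$ there by $\hat k+\hat A+\Sigma_\nu$. To first order in the insertions,

$$
\begin{aligned}
m_DS_Nm_D^\dagger&=\tilde\Omega\,\hat k+\tilde\Omega\left[(1-a+J)\hat A+2a'\,(k\!\cdot\!A)\,\hat k-\hat k\sigma_A\hat k\right]\tilde\Omega,\\
\tilde\Omega&=\Omega-\Omega\,(x\beta-a)\,\Omega .
\end{aligned}\tag{9}
$$

This is to be integrated with the scalar propagator $1/(x+\Pi+\Pi_A\,k\!\cdot\!A)$. The subtracted insertions are finite, and the $k$ integral converges at both ends, so we may set $d=4$. Defining $T$ by the angular average $\langle-\hat k\sigma_A\hat k\rangle=T\hat A$, we obtain

$$
\xi=G\int_0^\infty dx\left\{\tilde\Omega\left[1-a+\tfrac12xa'+J+T-\frac{\Pi}{x}\right]\tilde\Omega-\tfrac14\,\Omega\,\Pi_A\right\}. \tag{10}
$$

All scalar lines are massless, so the angular integrations are elementary. Let $z_<$ and $z_>$ be the smaller and the larger of $x$ and $z$. Then

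$$
\Big\langle\frac1{(k-p)^2}\Big\rangle=\frac1{z_>},\qquad
\Big\langle\frac{k\cdot p}{(k-p)^2}\Big\rangle=\frac{z_<}{2z_>},\qquad
\Big\langle\frac{(k\cdot p)^2}{(k-p)^2}\Big\rangle=\frac{z_<(x+z)}{4z_>}.
$$

Under the average, $\hat k\hat A\hat k\to-\frac12x\hat A$ and $\hat k\hat p\hat A\hat p\hat k\to(k\cdot p)^2\hat A$. With $\zeta=z/x$, the individual contributions are

$$
\begin{aligned}
a&=\frac G2\int_0^xdz\,(\zeta^2-1)\,\Omega, &xa'&=-G\int_0^xdz\,\zeta^2\,\Omega,\\
\beta&=G\ln\frac{\mu^2}{x}-b, &b&=\frac{G}{2x}\int_0^\infty dz\,\min(\zeta,\zeta^{-1})\,\Omega,\\
\frac{\Pi}{x}&=-G\int_0^\infty dz\,K_4\,\tau_1, &\Pi_A&=G\int_0^\infty dz\,(1-K_4)\,\tau_2,\\
J&=G\int_0^\infty dz\,\min(\zeta,1)\,\Omega^2,
\end{aligned}\tag{11}
$$

where $K_4=(1-\zeta)^2\theta(1-\zeta)$, and

$$
\begin{aligned}
T&=G\int_0^\infty dz\left\{\frac x2\min(\zeta,1)\,\Omega'-\frac{h}{4}\left[(z\Omega)'-\Omega^2\right]\right\}\\
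&=\frac G4\left\{\int_0^xdz\,(\zeta-2)\,\Omega-\int_x^\infty dz\,(\zeta^{-1}+2\zeta^{-2})\,\Omega+\int_0^\infty dz\,h\,\Omega^2\right\}.
\end{aligned}\tag{12}
$$

Here $h=1+\zeta$ for $\zeta<1$ and $h=\zeta^{-1}+\zeta^{-2}$ for $\zeta>1$. The second line follows by partial integration.

Substituting in Eq. (10), and writing $\Omega_x=\Omega(x)$, we arrive at the general two-loop result

$$
\boxed{\begin{aligned}
\xi={}&G\int_0^\infty\!dx\,\Omega_x^2-2G^2\int_0^\infty\!dx\,x\ln\frac{\mu^2}{x}\,\Omega_x^3+\xi_H\\
&+G^2\int_0^\infty\!dx\int_0^\infty\!dz\,\Big[K_1\,\Omega_x\Omega_z\Omega_x+K_2\,\Omega_x\Omega_z^2\Omega_x+K_3\,\Omega_x\{\Omega_x,\Omega_z\}\Omega_x\\
&\hspace{9em}+K_4\,\tau_1(z)\,\Omega_x^2-\tfrac14(1-K_4)\,\tau_2(z)\,\Omega_x\Big].
\end{aligned}}\tag{13}
$$

The term $\xi_H$ vanishes for $\lambda=0$ and is derived next. The remaining kernels are

| | $\zeta<1$ | $\zeta>1$ |
|---|---|---|
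| $K_1$ | $\frac14\zeta-\zeta^2$ | $-\frac14(\zeta^{-1}+2\zeta^{-2})$ |
| $K_2$ | $\frac14(1+5\zeta)$ | $1+\frac14(\zeta^{-1}+\zeta^{-2})$ |
| $K_3$ | $\frac12(\zeta^2+\zeta-1)$ | $\frac12\zeta^{-1}$ |

For $\lambda\ne0$ we work to first order in $w^2/m_i^2$ at fixed $Y$. The possible new two-loop terms are of order $Y^2\lambda^2$ and $Y^4\lambda$. The former would require an $A$-dependent scalar loop in the $\phi_2$ propagator. There is none, because the only field coupled linearly to $\phi_2^\dagger\phi_2$ is the Higgs boson, whose propagator is even in $A$.

For the terms $Y^4\lambda$ we integrate out the singlets. The relevant dimension-six operators are the products of a lepton current with the isosinglet or isotriplet scalar current. A scalar loop with such an insertion is a correlator of conserved currents at zero momentum, that is, a squared Goldstone decay constant. By custodial symmetry this constant is the same for $A$ and for $W$. These loops therefore only replace the vacuum expectation value by the physical $w$, in $\xi$, $\Omega(0)$ and $G_F$ alike.

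It remains to find the $O(\lambda)$ part of the Wilson coefficients. Graphs in which both external scalars meet at the quartic vertex depend only on the momentum transfer, and do not contribute to either operator. This excludes a one-loop term of order $Y^2\lambda$. At two loops, graphs in which neither external scalar meets that vertex contain a scaleless tadpole.

One graph and its mirror image survive. In them the $\phi_2$ line passes through the vertex $2\lambda w(\chi+\chi^\dagger)\phi_2^\dagger\phi_2$, and the $\chi$ ends on the neutral fermion line. Using $\langle\nu\bar N_R\rangle=(\hat k+\hat A)^{-1}m_DS_N$, the first graph is

$$
\frac{m_H^2}{2}\int_k\int_p\frac{\Omega_z\,\hat p\,(\hat k+\hat A)^{-1}\,\Omega_x\,\hat k}{xz\,(k+A-p)^2}
=\frac{m_H^2}{2}\int_k b\big((k+A)^2\big)\,\Omega_x\frac{\hat k}{x}.
$$

Equation (11) gives $b'=-Gx^{-2}\int_0^xdz\,\zeta\,\Omega_z$. Adding the mirror graph, we find the finite result

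$$
\xi_H=-\frac{m_H^2G^2}{4}\int_0^\infty\frac{dx}{x}\int_0^xdz\,\zeta\,\{\Omega_x,\Omega_z\}. \tag{14}
$$

Appendix A evaluates Eqs. (13) and (14) in terms of dilogarithms, for an arbitrary spectrum at leading order in the mixing.

Consider now one heavy Dirac neutrino, with $s^2=\sum_l|B_l|^2$, and choose $\mu=m_1$. In units of $(Gm_1^2s^2)^2B_lB_{l'}^*$, the purely leptonic two-loop terms of Eq. (13) are as follows (see Appendix A):

| logarithm | $K_1$ | $K_2$ | $K_3$ | $K_4$ | $1-K_4$ |
|---|---|---|---|---|---|
| $1$ | $\frac{\pi^2}{12}-\frac54$ | $s^2\big(\frac{5\pi^2}{12}-\frac{13}{4}\big)$ | $s^2\big(\frac{27}{4}-\frac{2\pi^2}{3}\big)$ | $\frac12$ | $-\frac12$ |

The pole of the propagator is the zero of $x+m_1^2+m_1^2s^2(x\beta-a)$. By Eq. (A2), the pole mass is

$$
m_N^2=m_1^2\left(1-\tfrac54Gm_1^2s^4\right),
$$

and the width is $\Gamma_N=\pi Gm_N^3s^2(1-s^2/2)$. We define

$$
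\kappa=Gm_N^2s^2,\qquad\kappa_t=Gm_t^2,\qquad\kappa_H=Gm_H^2,\qquad r=m_N^2/m_t^2 .
$$

In terms of observables only, the result is

$$
\boxed{\begin{aligned}
\xi_{ll'}=B_lB_{l'}^*\Big\{&\kappa+\kappa^2\Big[\frac{\pi^2-3}{12}+\frac{19-\pi^2}{4}\,s^2\Big]\\
&+3\kappa\kappa_tF_1(r)+\frac32\kappa_t^2F_2(r)-\frac{\pi^2-6}{12}\,\kappa\kappa_H\Big\}.
\end{aligned}}\tag{15}
$$

With $\Lambda(r)=\pi^2/6-{\rm Li}_2(1-r)$, the two functions and their limits at large $r$ are

$$
\begin{aligned}
F_1&=\ln r-\frac32+\frac{2(1-\ln r)}{r}+\frac{2(r-1)}{r^2}\Lambda(r)\ \to\ \ln r-\frac32,\\
F_2&=\ln r-1-\Big(1-\frac1r\Big)\Lambda(r)\ \to\ -\frac12\ln^2r+\ln r-1-\frac{\pi^2}{3}.
\end{aligned}\tag{16}
$$

Equation (15) can be checked in two independent ways. First, for $M=0$, that is $s=1$, the neutrino and the charged lepton become a copy of the top–bottom doublet. The two closed-loop entries in the table above cancel, so the number of colors is irrelevant. Dropping the separate top loop and setting $m_H=0$ and $\kappa=2x_t$, we get

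$$
\xi=2x_t\left[1+\frac{x_t}{3}(27-\pi^2)\right],\qquad x_t=\frac{G_Fm_t^2}{8\sqrt2\pi^2}. \tag{17}
$$

This is the two-loop $Zb\bar b$ correction in Eq. (16) of [6], whose parameter $\tau$ is our $-\xi$.

Second, the one-loop anomalous dimensions of [8] mix the operators $Q_{H\ell}^{(1,3)}$ into lepton–top operators and back. For $C^{(1)}=-C^{(3)}=s^2/4w^2$ they give

$$
\Big(16\pi^2\mu\frac{d}{d\mu}\Big)^2\big(C^{(1)}+C^{(3)}\big)=6y_t^4\big(3C^{(1)}+C^{(3)}\big).
$$

Since $\xi=-2w^2(C^{(1)}+C^{(3)})$, this predicts the term $-\frac34s^2\kappa_t^2\ln^2r$, in agreement with $F_2$.

The quartic term in Eq. (15) is positive for every mixing angle. At small mixing its relative size is

$$
\frac{\pi^2-3}{12\pi}\,\frac{\Gamma_N}{m_N}\simeq0.18\,\frac{\Gamma_N}{m_N}.
$$

It thus reaches 9% at the limit $\Gamma_N=m_N/2$ imposed in [1], and the two-loop term stays well below the one-loop term up to that limit.

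Table 1 evaluates Eq. (15) for $(s_L^{\nu_\tau})^2=10^{-3}$, a value allowed by the global fit of [9]. Near the perturbative limit the two-loop terms increase the effect by 23%, and shift $\Gamma_\tau/\Gamma_\mu$ by about $7.5\times10^{-5}$. The present error on this ratio is $2.6\times10^{-3}$, and FCC-ee may improve such measurements by up to two orders of magnitude [3].

With several singlets a new flavor structure appears. For a common mass $m=\mu$ and $S=BB^\dagger$, the same integrals give the terms of Eq. (13) that involve neither $m_t$ nor $m_H$:

$$
\xi=Gm^2S^2+G^2m^4\left[\frac{\pi^2-3}{12}S^3+\frac12\left(S^2\,{\rm Tr}\,S-S\,{\rm Tr}\,S^2\right)+\frac{14-\pi^2}{4}S^4\right]. \tag{18}
$$

The term $S\,{\rm Tr}\,S^2$ has no one-loop counterpart that grows with $m$. Through it, a singlet coupled strongly to the $\tau$ alone changes the $Zee$, $Z\mu\mu$ and $Ze\mu$ couplings induced by other singlets, already at first order in $S_{ee}$, $S_{\mu\mu}$ and $S_{e\mu}$.

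Our result is not the full electroweak two-loop correction. The known one-loop terms of order $\alpha_Ws^2\ln m_N$ [1,3] lie outside the gaugeless limit and must be added to it. We have not calculated the gauge corrections to the quadratic term, whose nominal relative size is $(\alpha_W/4\pi)\ln(m_N^2/M_W^2)\approx3\%$. QCD corrections to the top loop first enter at three loops. Large lepton-number-violating mass splittings are also not covered.

In conclusion, we have extended the non-decoupling contribution of heavy neutrinos to the $Zl\bar l'$ vertex from one loop to two. Equation (13) holds for any lepton-number-conserving singlet sector. For a single heavy neutrino it reduces to Eq. (15), which interpolates between the seesaw regime and the heavy-top correction of the SM.

## Appendix A. The two-loop integrals

Let

$$
L=\ln(1+u),\qquad E=\frac{L-u}{u^2},\qquad \bar L(u)=L(1/u),\qquad\bar E(u)=E(1/u).
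$$

For a unit mass and $x=u$, the inner integrals of Eq. (13) are

$$
\begin{aligned}
k_1&=\int\frac{dz\,K_1}{1+z}=-\tfrac14uE-E-\tfrac12+\tfrac12\bar E-\tfrac14u\bar L,\\
k_2&=\int\frac{dz\,K_2}{(1+z)^2}=1+\tfrac54uE-\tfrac12\bar E+\tfrac14u\bar L,\\
k_3&=\int\frac{dz\,K_3}{1+z}=\tfrac12\left[u\bar L+(1-u)E+\tfrac12-L\right],\\
k_4&=\int\frac{dz\,K_4}{1+z}=L+2uE+E+\tfrac12,\\
k_5&=\int\frac{dz\,(1-K_4)}{(1+z)^2}=\frac2u\,(L+uE).
\end{aligned}\tag{A1}
$$

The inner integral of Eq. (14) is $-uE$. For one singlet with $\mu=m_1=1$,

$$
x\beta-a=-G\left[x\ln x+s^2k_3(x)\right],\qquad k_3(-1-i0)=\tfrac54-\tfrac{i\pi}{2}, \tag{A2}
$$

which gives the pole mass and width quoted above.

For the outer integrals define $(f)_r=\int_0^\infty du\,f(u)\,r/[u(u+r)]$. Then

$$
\begin{aligned}
(L)_r&=\Lambda(r),\\
(uE)_r&=1-\ln r-\frac{\Lambda(r)}{r}\equiv-H(r),\\
(E+\tfrac12)_r&=-\frac14+\frac12\ln r+\frac{H(r)}{r},\\
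\big(f(1/u)\big)_r&=r\,(uf)_{1/r}.
\end{aligned}\tag{A3}
$$

The first relation follows from $\partial_r(L)_r=\ln r/(r-1)$. The next two follow by partial fractions, using

$$
\int_0^\infty du\left[\frac{L}{u^2}-\frac1{u(1+u)}\right]=1,\qquad
\int_0^\infty du\left[\frac Eu+\frac1{2u(1+u)}\right]=-\frac14,
$$

both of which are obtained by partial integration. The last is the substitution $u\to1/u$.

Derivatives with respect to $r$ give higher powers of the denominator. With $\zeta_2=\pi^2/6$,

$$
\int_0^\infty\frac{du}{(1+u)^2}\,\{L,\ uE,\ E,\ u\bar L,\ \bar E\}=\{1,\ \zeta_2-2,\ 3-2\zeta_2,\ \zeta_2-1,\ 3-2\zeta_2\},
$$

$$
\int_0^\infty\frac{du\,E}{(1+u)^3}=\frac{19}{4}-3\zeta_2,\qquad
\int_0^\infty\frac{du\,(u\bar L-L)}{(1+u)^3}=0,\qquad
\int_0^\infty\frac{du\,u\ln u}{(1+u)^3}=\frac12 .
$$

Together with Eq. (A1), these give the six leptonic terms listed before Eq. (15).

For unequal masses we need

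$$
\begin{aligned}
\Phi(r)=(k_1)_r&=\tfrac14H(r)+\tfrac14-\tfrac12\ln r-\frac{H(r)}{r}+\frac r2(1+\ln r)-\frac r4(1+2r)\Lambda(1/r),\\
\Psi(r)=(k_4)_r&=\tfrac74-\tfrac32\ln r-\frac{1-\ln r}{r}+\Big(1-\frac1r\Big)^2\Lambda(r),\\
R(r)&=\tfrac12(1-r)^2\Lambda(1/r)-\tfrac14\ln^2r-\frac r2(1+\ln r).
\end{aligned}\tag{A4}
$$

The top-quark functions of Eq. (16) are $F_1=r\Psi'(r)$ and $F_2=-\frac12(uk_5)_r$, and one has $R'(r)=F_2(1/r)$.

Let $f[a,b]=(f(a)-f(b))/(a-b)$, and let $f[a,b,c]$ be the second divided difference, with limits understood at equal arguments. Put

$$
x_i=m_i^2,\qquad r_{ij}=\frac{x_i}{x_j},\qquad r_{it}=\frac{x_i}{m_t^2},\qquad C=B^\dagger B,\qquad\Upsilon(x)=x\ln^2\frac{x}{\mu^2}.
$$

A product of propagators with a common momentum is, up to a sign, a divided difference of a single propagator in the squared mass. Omitting the $K_2$ and $K_3$ terms, which are of higher order in the mixing, Eqs. (13) and (14) therefore become

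$$
\begin{aligned}
\xi_{ll'}={}&G\sum_{ik}B_{li}C_{ik}B^*_{l'k}\,x_ix_k\bigg\{\ln[x_i,x_k]+G\sum_jC_{jj}\Psi[r_{ij},r_{kj}]+3G\,\Psi[r_{it},r_{kt}]\\
&\hspace{11em}-\frac{\kappa_H}{4}\left(\frac{H(r_{ik})}{x_i}+\frac{H(r_{ki})}{x_k}\right)\bigg\}\\
&+G^2\sum_{ijk}B_{li}C_{ij}C_{jk}B^*_{l'k}\,x_ix_k\Big\{x_j\Upsilon[x_i,x_j,x_k]+\Phi[r_{ij},r_{kj}]\Big\}\\
&+\frac{G^2}{2}\sum_iB_{li}B^*_{l'i}\Big\{\sum_{jk}|C_{jk}|^2x_jx_k\,R[r_{ji},r_{ki}]+3m_t^4F_2(r_{it})\Big\}.
\end{aligned}\tag{A5}
$$

The parameters here are those defined by conditions (i)–(iv) at the scale $\mu$. The off-diagonal entries give the two-loop flavor-changing $Z$ couplings.

## Table 1

Gaugeless contribution to $U_{br}$ from Eqs. (4) and (15), for one heavy Dirac neutrino that mixes only with the $\tau$. The inputs are $s^2=10^{-3}$, $w=174.1$ GeV, $m_t=172.5$ GeV, $m_H=125.2$ GeV and $s_W^2=0.2315$. Percentages are relative to the one-loop term. The total includes $-0.1\%$ from the Higgs term. The limit $\Gamma_N=m_N/2$ is reached at 27.6 TeV.

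| $m_N$ [TeV] | $-U_{br}$, one loop | $\kappa^2$ term | $F_1$ term | $F_2$ term | total | $-U_{br}$, through two loops |
|---|---|---|---|---|---|---|
| 10 | $2.23\times10^{-5}$ | +1.2% | +12.4% | −8.1% | +5% | $2.35\times10^{-5}$ |
| 15 | $5.02\times10^{-5}$ | +2.7% | +13.9% | −4.3% | +12% | $5.63\times10^{-5}$ |
| 20 | $8.93\times10^{-5}$ | +4.8% | +14.9% | −2.8% | +17% | $1.04\times10^{-4}$ |
| 27 | $1.63\times10^{-4}$ | +8.8% | +16.1% | −1.7% | +23% | $2.00\times10^{-4}$ |
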